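\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\eps}{\varepsilon}

\title{A Simple Algorithm for Incremental Single-Source\\ Shortest Paths in Dense Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The incremental Single-Source Shortest Paths (SSSP) problem asks us to keep track of the distances from a source in an $n$-vertex directed graph, with weights in $[1,W]$, while edges are inserted and weights are lowered.

Probst Gutenberg, Vassilevska Williams and Wein [STOC'20] showed that $(1+\eps)$-approximate distances and paths can be maintained deterministically over $\Delta$ updates in total time $\tilde O(n^2\log W/\eps^{2.5}+\Delta)$. Their algorithm classifies vertices by the sizes of their forward neighborhoods, and most of its analysis controls how this classification changes.

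We give a short, self-contained proof of their theorem with the better bound $O(n^2\log^2 n\log(nW)/\eps+\Delta)$. For each power of two $k$, we keep the vertices in an array that is roughly sorted by distance estimate. Once in every $k$ decrements of its estimate, a vertex is repositioned by a single swap, and we relax the edges that join a swapped vertex to a vertex at most $k$ positions away. One copy of this structure handles all weights and all distances.
\end{abstract}

\section{Introduction}

A weighted directed graph $G=(V,E,w)$ is \emph{incremental} if it changes only through \emph{updates} that insert an edge or lower the weight of an edge. In the incremental Single-Source Shortest Paths (SSSP) problem, a source $s\in V$ is fixed in advance. After each update, a data structure must provide for every vertex $t$ an estimate $\hat d(t)$ of the current distance $d(s,t)$. It has \emph{stretch} $1+\eps$ if $d(s,t)\le\hat d(t)\le(1+\eps)d(s,t)$, and it is \emph{path-reporting} if it can also produce an $s$-$t$ path of weight at most $\hat d(t)$. We measure its cost by the \emph{total update time} over the whole sequence of updates.

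\subsection{Motivation}

Incremental SSSP is a building block for other dynamic and static algorithms. Such applications often choose their updates by looking at earlier answers, so they benefit from deterministic data structures. For dense graphs, a deterministic solution that is optimal up to logarithmic factors has been known since 2020~\cite{PVW20}, but both the algorithm and its analysis are delicate. Our aim is a solution that can be taught in one lecture.

\subsection{Prior Work}

We write $n$ for the number of vertices and $m$ for the final number of edges, and we let $\tilde O$ hide factors polylogarithmic in $n$. Weights lie in $[1,W]$. Where $\eps$ is not displayed, it is constant.

\paragraph{Algorithms for dense graphs.}
The ES-tree~\cite{ES81,HK95}, combined with weight rounding, gives stretch $1+\eps$ in total time $\tilde O(mn\log W/\eps)$. Probst Gutenberg, Vassilevska Williams and Wein~\cite{PVW20} were the first to beat this bound deterministically in directed graphs. Their main theorem gives total time $\tilde O(n^2\log W/\eps^{2.5}+\Delta)$ for $\Delta$ updates, with path reporting; see also the thesis~\cite{Pro20}.

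In their \emph{lazy ES-tree}, each vertex caches outdated estimates of its out-neighbors. The cache defines a forward neighborhood, whose size determines a heaviness level, which in turn determines how often the vertex scans its edges. Expiry lists remove vertices from forward neighborhoods. Heaviness is raised and lowered at different thresholds, so that its changes can be amortized. Weights require a modified structure, which is run in $O(\log n\log(nW))$ copies on rounded graphs. We know of no simpler proof of the theorem in the literature.

\paragraph{Algorithms for sparse graphs.}
Chechik and Zhang~\cite{CZ21} obtained deterministic total time $\tilde O(m^{5/3}\log W)$, and Kyng, Meierhans and Probst Gutenberg~\cite{KMP22} improved this to $\tilde O(m^{3/2}\log W)$. Liu~\cite{Liu25} reached $m^{1+o(1)}\log W$, and Cui, Li, Miao and Wang~\cite{CLMW26} recently gave the bound $m^{1+o(1)}\eps^{-1}\log W$. The last two results use interior point methods and the dynamic minimum-ratio cycle structure of~\cite{CKL24}. Their overhead is more than polylogarithmic, so they do not imply the theorem of~\cite{PVW20} when $m=\Theta(n^2)$.

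\paragraph{Lower bounds.}
Under the OMv Hypothesis, maintaining exact distances takes total time $n^{3-o(1)}$, even without weights~\cite{HKNS15}. Further conditional lower bounds for the exact problem form a separate contribution of~\cite{PVW20}, which we do not revisit.

\subsection{Results}

We prove the main theorem of~\cite{PVW20} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph on $n$ vertices with weights in $[1,W]$ that undergoes $\Delta$ edge insertions and weight decreases. Let $s$ be a vertex and let $0<\eps\le1$. A deterministic algorithm maintains estimates $\hat d(v)$ that satisfy $d(s,v)\le\hat d(v)\le(1+\eps)d(s,v)$ for all $v$ after each update, in total time
\[
O\big(n^2\log^2 n\,\log(nW)/\eps+\Delta\big).
\]
An estimate can be read in constant time. For any $v$ reachable from $s$, the algorithm can report an $s$-$v$ path of weight at most $\hat d(v)$ in time proportional to its number of edges.
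\end{theorem}

The dependence on $\eps$ drops from $\eps^{-2.5}$ to $\eps^{-1}$, which~\cite{PVW20} achieved only for unweighted graphs. The algorithm has no caches, expiry lists or heaviness levels, and it needs no reduction for weights. Its running time follows from a direct count. The proof uses no outside results.

\paragraph{Ideas from earlier work.}
From~\cite{PVW20} we keep unit decrements driven by a list of pending edges, and scans that occur at multiples of powers of two. We also keep the principle, which goes back to Bernstein and Chechik~\cite{BC16}, that error along a path can be charged to nearly disjoint sets of vertices.

The idea of scanning an edge less often when its endpoints are far apart in a vertex order appears in the decremental algorithm of Bernstein, Probst Gutenberg and Wulff-Nilsen~\cite[Section~3.1]{BPW20}, who trace it to~\cite{Ber17,PW20}. A related device is used for incremental cycle detection in~\cite{BFGT16}. These works use topological orders, and~\cite{BPW20} maintains an approximate one in general graphs by a randomized construction. Relaxation with multiplicative slack appears in~\cite{KL20,GK25}. The swap that keeps an array sorted is the one Batagelj and Zaver\v{s}nik~\cite{BZ03} use for core decomposition.

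Our contribution is to show that, in the incremental setting, arrays sorted by the estimates themselves can replace the topological order, and that keeping them sorted costs no more than the scans do.

\section{Preliminaries}

Logarithms are to base $2$, and $n\ge2$. As in~\cite{PVW20}, the bound $W$ is given at initialization and the graph starts with no edges. (Inserting the edges of an initial graph adds only $O(n^2)$ updates.) We discard self-loops and edges into $s$, and among parallel edges we keep the lightest. The weights are stored in an $n\times n$ matrix.

A \emph{scale} is one of the numbers $1,2,4,\dots,2^{\lceil\log n\rceil}$, and $\lambda=\lceil\log n\rceil+1$ is the number of scales. Set
\[
B=\lceil 16n\lambda/\eps\rceil,\qquad q=1+1/B,\qquad L=B\lceil\log(2nW)\rceil .
\]
Then $q^{8n\lambda}\le e^{\eps/2}\le1+\eps$. We define \emph{thresholds} $\tau_0,\dots,\tau_L$ by $\tau_{aB+b}=2^a(1+b/B)$ for integers $a\ge0$ and $0\le b<B$. The analysis uses only that
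\begin{equation}\label{eq:grid}
\tau_0=1,\qquad \tau_i<\tau_{i+1}\le q\,\tau_i,\qquad \tau_L\ge 2nW .
\end{equation}
The reader may think of $\tau_i$ as $q^i$. Our choice avoids questions of precision: for integer weights, all numbers in the algorithm fit in $O(\log(nW/\eps))$ bits. Arithmetic operations and comparisons take constant time.

\section{Warm-up: A Known Topological Order}

This section adapts the algorithm for acyclic graphs from~\cite[Section~3.1]{BPW20} to insertions. It serves only as motivation and is not used later.

Suppose that all edges point forward in a fixed, known order of the vertices. Let each estimate other than $\hat d(s)=0$ walk down the thresholds one step at a time. To relax an edge $(u,v)$, we lower $\hat d(v)$ as far as possible while keeping it at least $\hat d(u)+w(u,v)$. We relax an edge whenever it is updated. In addition, when $\hat d(u)$ reaches $\tau_i$, then for each scale $k$ dividing $i$ we relax the edges from $u$ to the next $k$ vertices in the order.

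At scale $k$, a vertex spends $O(k)$ time once in every $k$ steps, so the total time is $O(nL\lambda+\Delta)$. An edge that advances by $g$ positions is relaxed at least once in every $2g$ steps of its tail, so it contributes an error factor of at most $q^{2g}$. The advances along a path sum to less than $n$. Hence the stretch is at most $q^{2n}\le1+\eps$.

\section{An $\tilde O(n^2\log W/\eps)$ Update Time Algorithm}

\subsection{Algorithm overview}

A general graph has no topological order, so we order the vertices by their estimates. This raises two difficulties.

\begin{enumerate}
\item \emph{The order changes.} When two vertices become close in the order, the edges between them must be relaxed, and at scale $k$ we can afford only $O(k)$ work per $k$ steps of a vertex. We therefore give each scale $k$ its own array, sorted only up to blocks of $k$ consecutive thresholds. A vertex moves to the next block by one swap. This displaces just one other vertex, so it creates only $O(k)$ new close pairs.

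\item \emph{A shortest path can move backward in the order}, so its advances may sum to much more than $n$. However, a part of the path that ends at an estimate no larger than the one it started from can be skipped in the error analysis. Once we skip as much as possible, the remaining edges that lose a factor $q^k$ cover the array of scale $k$ only a constant number of times.
\end{enumerate}

\subsection{The Data Structure}

\paragraph{Definitions.}
We fix $\hat d(s)=0$ and store the following.
\begin{itemize}
\item For each $v\ne s$, a \emph{level} $\ell(v)\in\{0,\dots,L\}$ and a \emph{parent} $p(v)$. The estimate of $v$ is $\hat d(v)=\tau_{\ell(v)}$. A query reports the value $\tau_L$ as $\infty$, but the algorithm and its analysis treat it as an ordinary number.
\item For each $0\le i<L$, a counter $N[i]$ holding the size of $V_i=\{v\ne s:\ell(v)\le i\}$.
\item For each scale $k$, an array $A_k[1,\dots,n-1]$ listing $V\setminus\{s\}$, together with the position of each vertex in it.
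\end{itemize}
For a scale $k$, an edge is \emph{$k$-short} if both its endpoints are in $A_k$ and their positions differ by at most $k$. An edge $(u,v)$ is \emph{$k$-tense} if
\[
\hat d(v)\ge q^k\big(\hat d(u)+w(u,v)\big).
\]

\paragraph{Initialization.}
All levels are $L$, all counters are $0$, and no parent is defined. Each array is in arbitrary order.

\paragraph{The edge update algorithm.}
Algorithm~\ref{alg:update} works through a list $H$ of pending edges, in which repetitions are allowed. We call one complete run of the loop on line~\ref{line:relax} a \emph{relaxation} of $(u,v)$. Levels only decrease, and only a decrement adds further edges to $H$, so every update terminates with $H$ empty.

\begin{algorithm}[ht]
\caption{Processing an insertion or a weight decrease of the edge $e$.}
\label{alg:update}
\Proc{\textsc{Update}$(e)$}{
  record the new weight of $e$ and add $e$ to $H$\;
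  \While{$H$ is not empty}{
    remove any entry $(u,v)$ from $H$\;
    \While{$\ell(v)>0$ and $\tau_{\ell(v)-1}\ge\hat d(u)+w(u,v)$\label{line:relax}}{
      $p(v)\gets u$\;
      \textsc{Decrement}$(v)$\;
    }
  }
}
\Proc{\textsc{Decrement}$(v)$}{
  $i\gets\ell(v)-1$;\quad $\ell(v)\gets i$;\quad $N[i]\gets N[i]+1$\;
  \ForEach{scale $k$ that divides $i$}{
    $z\gets A_k[N[i]]$\;
    swap $v$ and $z$ in $A_k$ (this counts as a swap even if $z=v$)\;
    add to $H$ all $k$-short edges incident to $v$ or $z$\label{line:scan}\;
  }
}
\end{algorithm}

\subsection{Analysis of correctness}

All statements in this subsection refer to the state after an update has been processed. We first show that every finite answer is witnessed by a path.

\begin{lemma}\label{lem:path}
If $\ell(v)<L$, then following parents from $v$ traces, in reverse, a simple $s$-$v$ path of weight at most $\hat d(v)$.
\end{lemma}
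\begin{proof}
The vertex $v$ has been decremented, so it has a parent $u$. Just after its last decrement we had $\hat d(v)\ge\hat d(u)+w(u,v)$. This still holds, because the right side can only decrease. In particular $\hat d(u)<\hat d(v)$, so $u=s$ or $\ell(u)<L$. Thus the estimates strictly decrease along the parents until we reach $s$. Summing the inequalities bounds the weight of the path.
\end{proof}

Next we check that the swaps keep the arrays roughly sorted.

\begin{lemma}\label{lem:sorted}
Let $k$ be a scale and let $x,y\ne s$. If $\ell(x)+k\le\ell(y)$, then $x$ precedes $y$ in $A_k$.
\end{lemma}
\begin{proof}
We claim that for each multiple $j$ of $k$ with $0\le j<L$, the set $V_j$ forms a prefix of $A_k$. This suffices, since some such $j$ satisfies $\ell(x)\le j<\ell(y)$.

Initially all these sets are empty. Decrementing $v$ to level $i$ adds $v$ to $V_i$ and changes no other set, so there is nothing to check unless $k$ divides $i$. In that case $z$ is the first entry after the old prefix $V_i$, and the swap extends this prefix by $v$. A prefix $V_j$ with $j<i$ contains neither $v$ nor $z$. A prefix $V_j$ with $j>i$ contains $v$ and the old $V_i$, so it is long enough to contain $z$ as well. In both cases the swap preserves it.
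\end{proof}

The purpose of line~\ref{line:scan} is to maintain the following invariant.

\begin{invariant}\label{inv:short}
For every scale $k$, an edge that is $k$-short or leaves $s$ is not $k$-tense.
\end{invariant}
\begin{proof}
Let $(u,v)$ be such an edge. It has been relaxed at least once. Let $T$ be the moment its last relaxation ended, and let $\hat d_T$ denote the estimates at that moment. The edge has not been added to $H$ since $T$, so its weight has not changed. By the stopping condition on line~\ref{line:relax}, together with~\eqref{eq:grid} and $w(u,v)\ge1$,
\[
\hat d_T(v)<q\big(\hat d_T(u)+w(u,v)\big).
\]

We claim that $\hat d_T(u)\le q^{k-1}\hat d(u)$. This is clear if $u=s$, so let the edge be $k$-short. Suppose that $u$ took part in a swap in $A_k$ after $T$, and consider the last swap in $A_k$ that involved $u$ or $v$. It left both vertices in their present positions, so line~\ref{line:scan} added $(u,v)$ to $H$ after $T$, a contradiction. Hence $u$ has not been decremented to a multiple of $k$ since $T$. It has therefore been decremented at most $k-1$ times since $T$, and the claim follows from~\eqref{eq:grid}.

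Together these give $\hat d(v)\le\hat d_T(v)<q^k(\hat d(u)+w(u,v))$.
\end{proof}

Now fix a reachable vertex $t\ne s$ and a shortest $s$-$t$ path $\pi$. A \emph{chain} is a sequence $(u_1,v_1),\dots,(u_r,v_r)$ of distinct edges of $\pi$ such that
\[
u_1=s,\qquad v_r=t,\qquad \hat d(u_{i+1})\le\hat d(v_i)\quad\text{for }1\le i<r.
\]
The path $\pi$ itself is a chain. Fix a chain with the fewest edges. As for a minimal cover by intervals, we have
\begin{equation}\label{eq:minimal}
\hat d(v_i)<\hat d(u_j)\qquad\text{whenever } j\ge i+2,
\end{equation}
since otherwise we could delete the edges strictly between the $i$th and the $j$th.

\begin{lemma}\label{lem:few}
For every scale $k$, at most $4n/k$ edges of this chain are $k$-tense.
\end{lemma}
\begin{proof}
Let $(x_1,y_1),\dots,(x_c,y_c)$ be the $k$-tense edges, in the order of the chain. By Invariant~\ref{inv:short}, none of them leaves $s$ or is $k$-short. Since $\hat d(y_j)>q^k\hat d(x_j)$, we get $\ell(x_j)+k<\ell(y_j)$ from~\eqref{eq:grid}. By Lemma~\ref{lem:sorted}, $x_j$ precedes $y_j$ in $A_k$, and it does so by more than $k$ positions because the edge is not $k$-short.

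For $j+4\le c$, two applications of~\eqref{eq:minimal} give
\[
\ell(y_j)+k<\ell(x_{j+2})+k<\ell(y_{j+2})<\ell(x_{j+4}),
\]
so $y_j$ precedes $x_{j+4}$ in $A_k$. The edges numbered $1,5,9,\dots$ thus span pairwise disjoint intervals of $A_k$, each with more than $k$ entries. Hence $\lceil c/4\rceil\cdot k\le n$.
\end{proof}

The bound on the stretch follows by multiplying the errors along the chain.

\begin{lemma}\label{lem:stretch}
Every reachable vertex $t\ne s$ satisfies $\hat d(t)\le(1+\eps)d(s,t)$ and $\ell(t)<L$.
\end{lemma}
\begin{proof}
Let $k_i$ be the smallest scale $k$ for which $(u_i,v_i)$ is not $k$-tense. It exists by Invariant~\ref{inv:short}, because at the largest scale every edge is short or leaves $s$. If $k_i=k\ge2$, then the edge is $(k/2)$-tense. By Lemma~\ref{lem:few}, at most $8n/k$ indices $i$ therefore have $k_i=k$. The same bound holds for $k=1$, as $r<n$. Summing over the scales gives $k_1+\dots+k_r\le8n\lambda$.

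Put $v_0=s$. By the choice of $k_i$ and the definition of a chain,
\[
\hat d(v_i)\le q^{k_i}\big(\hat d(v_{i-1})+w(u_i,v_i)\big)\qquad\text{for }1\le i\le r.
\]
Since $\hat d(v_0)=0$ and the chain consists of distinct edges of $\pi$, induction yields
\[
\hat d(t)\le q^{k_1+\dots+k_r}\sum_{i=1}^r w(u_i,v_i)\le q^{8n\lambda}\,d(s,t)\le(1+\eps)\,d(s,t).
\]
The right side is less than $2nW\le\tau_L$, so $\ell(t)<L$.
\end{proof}

\subsection{Running time analysis}

\begin{lemma}\label{lem:time}
Initialization and all $\Delta$ updates together take time $O(nL\lambda+\Delta)$.
\end{lemma}
\begin{proof}
Initialization, including a table of the thresholds, takes time $O(n^2+L)$, and $L\ge2n$.

Fix a scale $k$, and note that $k<2n\le L$. Each vertex is decremented to a multiple of $k$ at most $\lceil L/k\rceil\le2L/k$ times, so there are at most $2nL/k$ swaps in $A_k$. After a swap, line~\ref{line:scan} looks up at most $8k$ ordered pairs in the weight matrix. Scale $k$ therefore accounts for $O(nL)$ time and $O(nL)$ additions to $H$. To find the scales that divide $i$, we try them in increasing order until one fails, at constant cost per swap.

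Each update adds one further entry to $H$, so $H$ receives $O(nL\lambda+\Delta)$ entries in total. Removing and relaxing an entry takes constant time, plus constant time for each call to \textsc{Decrement} that it makes. There are at most $nL$ such calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate of $s$ is exact. If $v\ne s$ is reachable, then Lemma~\ref{lem:stretch} shows that its reported estimate is finite and at most $(1+\eps)d(s,v)$. By Lemma~\ref{lem:path}, the estimate is at least $d(s,v)$, and the parents give the required path in constant time per edge. If $v$ is unreachable, then $\ell(v)=L$ by Lemma~\ref{lem:path}, and we report $\infty$. Finally, $\lambda=O(\log n)$ and $L=O(n\log n\log(nW)/\eps)$, so Lemma~\ref{lem:time} gives the stated total time.
\end{proof}

\end{document}
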